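\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\begin{document}

\begin{center}
{\large\bf On the radius of convergence and the singularities of power series satisfying an algebraic ODE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract} We prove that no algorithm decides whether the power series solution of a regular Cauchy problem for an algebraic ordinary differential equation converges in the whole plane. This holds even for one fixed equation and for solutions known to be meromorphic. We also construct a solution of an algebraic equation with the same zeros and poles as the Gamma function, which disproves a conjecture of Bank from 1978. The proofs rest on the exact interpolation of arithmetic conditions by entire solutions of such equations.
\end{abstract}

\section{Introduction}

This paper concerns power series
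\begin{equation}\label{series}
\varphi=\sum_{k=0}^{\infty}c_kx^k, \qquad c_k\in{\mathbb C},
\end{equation}
that solve an equation
\begin{equation}\label{ADE}
F(x,y,y',\ldots,y^{(n)})=0,
\end{equation}
where $F(x,y_0,\ldots,y_n)$ is a nonzero polynomial. Solutions of such equations are called {\it differentially algebraic}. We call initial data $y^{(k)}(0)=p_k$, $k=0,\ldots,n$, {\it regular} if
$$
F(0,p_0,\ldots,p_n)=0, \qquad \frac{\partial F}{\partial y_n}(0,p_0,\ldots,p_n)\ne0.
$$
By Cauchy's theorem, regular data determine a unique series (\ref{series}), and it converges near the origin.

Malgrange \cite{Mal} gave a much more general test for the convergence of a formal solution, and Gontsov and Goryuchkina \cite{GG1} extended it to series with complex exponents. Their majorant method also estimates the radius of convergence from below \cite{GG2}. The true radius is determined by the singular points of the solution, and for a nonlinear equation these are not visible in $F$. One may therefore ask whether some test tells if the solution has any singular points at all, that is, if (\ref{series}) converges for all $x$.

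Two earlier results are close to this question. Denef and Lipshitz \cite{DL} showed that one cannot decide whether the radius of convergence of a differentially algebraic series is less than $1$. Gra\c{c}a, Buescu and Campagnolo \cite{GBC} showed that one cannot decide whether the real interval of existence of a solution of a polynomial system is bounded. These problems require control of a solution in a disc or on a line, whereas here it has to be controlled in the whole plane.

Recall that a set of integers is {\it recursively enumerable} if some algorithm lists its elements, and that membership in some such sets is undecidable. A complex number is {\it computable} if some algorithm approximates it to any prescribed accuracy. The computable numbers form a field $\mathbb K$.

Our first theorem shows that the desired test does not exist.
\medskip

{\bf Theorem 1.} {\it Let $A\subset\mathbb N$ be a nonempty recursively enumerable set. There are polynomials $F\in{\mathbb Z}[y_0,\ldots,y_n]$ and $p_0,\ldots,p_n\in{\mathbb K}[a]$ such that for every sufficiently large integer $a$ the Cauchy problem
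\begin{equation}\label{Cauchy}
F(y,y',\ldots,y^{(n)})=0, \qquad y^{(k)}(0)=p_k(a), \quad k=0,\ldots,n,
\end{equation}
has regular data, and its power series solution $\varphi_a$ extends to a meromorphic function on $\mathbb C$. The series $\varphi_a$ converges in the whole plane if and only if $a\notin A$.

In particular, for a suitable problem $(\ref{Cauchy})$ no algorithm decides, given $a$, whether the radius of convergence of $\varphi_a$ is infinite.}
\medskip

The equation and the finitely many constants in (\ref{Cauchy}) are fixed, and the only input is the integer $a$. So the undecidability does not come from the impossibility of testing a computable number for zero.

Behind Theorem 1 is the fact that the poles of a differentially algebraic function can be selected with great freedom. The simplest case of this is a known open problem. By H\"older's theorem \cite{Ho}, the function $\Gamma$ satisfies no equation (\ref{ADE}). Bank and Kaufman \cite{BK} extended this to equations with meromorphic coefficients of Nevanlinna characteristic $o(r)$. {\it Bank's conjecture} \cite{Ba1}, as formulated in \cite{LX}, asserts the same for every meromorphic function with the zeros and poles of $\Gamma$, that is, for $\Gamma e^h$ with any entire $h$. It was proved under restrictions on $h$ by Bank \cite{Ba1,Ba2} and by Huang and Ng \cite{HN}. Recently L\"u and Xu \cite{LX} proved it for all $h$ and equations of order at most two. We show that it is false, even for polynomial coefficients. Define the entire functions
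\begin{equation}\label{u}
S(z)=\frac{\sin\pi z^2}{\sin\pi z}, \qquad u(z)=2^{-z^2-1}\Bigl(S\bigl(2^z+2^{z^2}\bigr)-S\bigl(2^z\bigr)\Bigr).
\end{equation}

{\bf Theorem 2.} {\it The function
$$
G(z)=\exp\Bigl(-\pi\int_{1/2}^z u(-t)\cot\pi t\,dt\Bigr)
$$
has the form $\Gamma e^h$ with $h$ entire, and satisfies an equation $(\ref{ADE})$ of order at most $8$.}
\medskip

The same method realizes every recursively enumerable set, for example the set of primes, by the zeros of a single solution.
\medskip

{\bf Theorem 3.} {\it For every recursively enumerable set $A\subset\mathbb Z$ there is a differentially algebraic entire function $g$ such that
$$
\{{\rm Re}\,z\mid g(z)=0\}=A.
$$
The zeros of $g$ are simple and belong to the lattice ${\mathbb Z}+(\pi i/\ln2)\,{\mathbb Z}$.}
\medskip

The main step is to construct {\it entire} differentially algebraic functions that perform exact rational arithmetic at integer points: division, comparison and raising to a variable power (Lemmas 2--4). Comparison comes from the behaviour of $S$ under integer shifts. Quotients of this kind are classical in the evaluation of Mordell's integrals \cite{Mo}. We then use the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}. The replacement of integer unknowns by real ones running through a dense set is due to Richardson \cite{Ri}, and the treatment of $\pi$ as one more unknown follows Laczkovich \cite{La}. A different logical property of the zeros of differentially algebraic entire functions is studied in \cite{Def}.

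The constants in (\ref{Cauchy}) are built from $\pi$, $\ln2$, the exponential and a theta function. We do not prove that they can be taken rational. Nor do we settle whether the convergence of a formal solution in {\it some} neighbourhood of the origin is decidable.

\section{Auxiliary lemmas}

We call a meromorphic function on ${\mathbb C}^d$ differentially algebraic if it generates, together with all its partial derivatives, a field of finite transcendence degree over $\mathbb C$. For $d=1$ this is equivalent to satisfying an equation (\ref{ADE}). Let $\cal D$ be the class of entire differentially algebraic functions, of any number of variables, whose partial derivatives of all orders $\geqslant0$ take values in $\mathbb K$ at points with coordinates in $\mathbb K$. The last requirement serves only to make the constants in Theorem 1 computable.

Put $\ell=\ln2$ and consider the theta function
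$$
\vartheta(z)=\sum_{k\in\mathbb Z}2^{-k^2}e^{kz}=\prod_{k\geqslant1}(1-2^{-2k})(1+2^{1-2k}e^z)(1+2^{1-2k}e^{-z}).
$$
The second equality is Jacobi's triple product. The function $\vartheta$ is even and $2\pi i$-periodic. Its zeros are simple and are given by $e^z=-2^{2m+1}$, $m\in\mathbb Z$. Shifting the index of summation gives
\begin{equation}\label{quasi}
\vartheta(z+2m\ell)=2^{m^2}e^{mz}\,\vartheta(z), \qquad m\in\mathbb Z.
\end{equation}

We begin with standard closure properties.
\medskip

{\bf Lemma 1.} {\it The class $\cal D$ contains $e^z$, $\vartheta(z)$ and the polynomials over $\mathbb K$. It is closed under addition, multiplication, differentiation and composition. If a quotient of two functions of one variable from $\cal D$ is entire, then it belongs to $\cal D$.}
\medskip

{\bf Proof.} By (\ref{quasi}), the function $(\vartheta'/\vartheta)'$ is elliptic with periods $2\ell$ and $2\pi i$. Adjoining $\vartheta'/\vartheta$ and $\vartheta$ to the field of such elliptic functions, we get a differential field of transcendence degree at most $3$. The series for $e^z$, $\vartheta(z)$ and their derivatives converge at an explicit rate, so they have computable values at computable points.

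Sums, products, derivatives and quotients lie in the compositum of the corresponding differential fields. The Taylor series of an entire quotient at a point of $\mathbb K$ is a quotient of two series over $\mathbb K$, so it is also a series over $\mathbb K$.

Let now $f,g_1,\ldots,g_d\in\cal D$ and $g=(g_1,\ldots,g_d)$. Denote by $R$ the $\mathbb C$-algebra generated by $f$ and its derivatives. The map $h\mapsto h\circ g$ is a homomorphism of $\mathbb C$-algebras, so it preserves algebraic dependence. Hence the image of $R$ has finite transcendence degree. By the chain rule, the derivatives of $f\circ g$ are polynomials over $\mathbb Z$ in the derivatives of the $g_i$ and the derivatives of $f$ composed with $g$. This gives both properties required for $f\circ g\in\cal D$. {\hfill $\Box$}
\medskip

The zeros of $\sin\pi z$ are simple, and $\sin\pi z^2$ vanishes at all of them. Hence the functions (\ref{u}) belong to $\cal D$. So does the function
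\begin{equation}\label{iota}
\iota(z)=\frac{\pi z-\sin\pi z}{\pi z^2}, \qquad\mbox{for which}\quad \iota(m)=\frac1m, \quad m\in{\mathbb Z}\setminus\{0\}.
\end{equation}
Thus $\iota$ inverts integers. The next lemma shows that $u$ detects their sign.
\medskip

{\bf Lemma 2.} {\it For an integer $m$, one has $u(m)=1$ if $m\geqslant0$, and $u(m)=0$ if $m<0$.}
\medskip

{\bf Proof.} For an integer $k$, l'H\^opital's rule gives
$$
S(k)=\frac{2k\cos\pi k^2}{\cos\pi k}=2k.
$$
Put $\alpha=2^m$ and $\beta=2^{m^2}$, so that $u(m)=\bigl(S(\alpha+\beta)-S(\alpha)\bigr)/(2\beta)$. If $m\geqslant0$, then $\alpha$ and $\beta$ are integers, and $u(m)=1$.

If $m<0$, then $\alpha$ is not an integer, while $\beta$, $\beta^2$ and $2\alpha\beta=2^{m^2+m+1}$ are even integers. Hence
$$
\sin\pi(\alpha+\beta)^2=\sin\pi\alpha^2, \qquad \sin\pi(\alpha+\beta)=\sin\pi\alpha\ne0,
$$
and $u(m)=0$. {\hfill $\Box$}
\medskip

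Let $T_N\in{\mathbb Z}[s]$ be the Chebyshev polynomial of degree $|N|$, defined for $N\in\mathbb Z$ by $T_N(\cosh z)=\cosh Nz$. The obvious interpolation $\cos(y\arccos s)$ of this family branches at $s=-1$. Theta functions give an entire one.
\medskip

{\bf Lemma 3.} {\it There is a function $T(s,y)\in\cal D$ such that $T(s,N)=T_N(s)$ for all $s\in\mathbb C$ and $N\in\mathbb Z$.}
\medskip

{\bf Proof.} Since $|T_k(s)|\leqslant(2|s|+1)^{|k|}$, the series
$$
\Theta(s,y)=\sum_{k\in\mathbb Z}2^{-(k-y)^2}\,T_k(s)
$$
converges uniformly on every polydisc at an explicit rate. So $\Theta$ is entire, and it and its derivatives have computable values at computable points. Moreover,
\begin{equation}\label{Theta}
\Theta(\cosh z,y)=2^{-y^2-1}\bigl(\vartheta(2y\ell+z)+\vartheta(2y\ell-z)\bigr).
\end{equation}
The substitution $s=\cosh z$ is injective on entire functions and turns $\partial_s$ into $(\sinh z)^{-1}\partial_z$. It therefore embeds the algebra generated by the derivatives of $\Theta$ into the differential field generated by $e^z$ and the right hand side of (\ref{Theta}). By Lemma 1 this field has finite transcendence degree, so $\Theta\in\cal D$.

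Put $\theta(s)=\Theta(s,0)$. Then $\theta(\cosh z)=\vartheta(z)$, and (\ref{quasi}), (\ref{Theta}) give
\begin{equation}\label{ThetaN}
\Theta(s,N)=T_N(s)\,\theta(s), \qquad \Theta(-s,N)=(-1)^NT_N(s)\,\theta(-s), \qquad N\in\mathbb Z.
\end{equation}

To remove the factors $\theta(\pm s)$, we construct a B\'ezout identity for them in $\cal D$. The zeros of $\theta$ are the points $s_m=-\cosh((2m+1)\ell)$, and they are simple because the zeros of $\vartheta$ are. Let $V(s)=\theta(-s)/\vartheta(\ell)$. By (\ref{quasi}),
$$
V(s_m)=\frac{\vartheta(\ell+2m\ell)}{\vartheta(\ell)}=2^{m^2+m}
$$
is a positive integer. So by (\ref{iota}), the function $1-V\iota(V)$ vanishes at all zeros of $\theta$. By Lemma 1, the functions
$$
B_1=\frac{1-V\iota(V)}{\theta}, \qquad B_2=\frac{\iota(V)}{\vartheta(\ell)}
$$
belong to $\cal D$, and they satisfy $B_1(s)\theta(s)+B_2(s)\theta(-s)=1$. In view of (\ref{ThetaN}), we may take
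$$
T(s,y)=B_1(s)\,\Theta(s,y)+B_2(s)\,\Theta(-s,y)\cos\pi y.
$$
{\hfill $\Box$}
\medskip

Let us call a function on ${\mathbb Z}^d$ {\it interpolable} if it is the restriction of a function from $\cal D$. By Lemma 1, substituting interpolable functions into a function from $\cal D$ gives an interpolable function. Denote by ${\cal Q}_d$ the set of functions ${\mathbb Z}^d\to\mathbb Q$ of the form $p/q$, where $p$ and $q$ are interpolable and integer-valued, and $q>0$ everywhere.
\medskip

{\bf Lemma 4.} {\it The set ${\cal Q}_d$ is a ring containing the polynomials over $\mathbb Q$. Every $r\in{\cal Q}_d$ is interpolable and has the following properties:

$1)$ if $r$ vanishes nowhere, then $1/r\in{\cal Q}_d$;

$2)$ the indicator function of the set $\{r\geqslant0\}$ is interpolable;

$3)$ if $N$ is an interpolable function with nonnegative integer values, then $T_N(r)\in{\cal Q}_d$.}
\medskip

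{\bf Proof.} The first assertion is clear. Write $r=p/q$. Doubling $p$ and $q$, we may assume that $q\geqslant2$. The function $r=p\,\iota(q)$ is interpolable. Property 1) follows from $1/r=pq/p^2$. By Lemma 2, the indicator function in 2) is $u(p)$.

To prove 3), put $s=(q+\iota(q))/2$. Then $T_N(s)=(q^N+q^{-N})/2$, and hence
$$
q^N=2\bigl(q\,T(s,N+1)-T(s,N)\bigr)\,\iota(q^2-1).
$$
Thus $q^N$ is interpolable, and so is $q^NT_N(r)=q^NT(r,N)$. The latter function is integer-valued, because $T_N$ has degree $N$ and integer coefficients. {\hfill $\Box$}
\medskip

Now we represent a recursively enumerable set with only one integer unknown. Two published results are used. The first is the Davis--Putnam--Robinson--Matiyasevich theorem \cite{Mat}: for every recursively enumerable $A\subset\mathbb Z$ there is a polynomial $P\in{\mathbb Z}[a,x_1,\ldots,x_k]$ such that
\begin{equation}\label{DPRM}
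a\in A\quad\Longleftrightarrow\quad P(a,x)=0\ \mbox{ for some }x\in{\mathbb Z}^k.
\end{equation}
The second is Weyl's theorem \cite{We}. Suppose that every nontrivial integer linear combination of real polynomials $f_0,\ldots,f_k$ has an irrational coefficient other than the constant term. Then the sequence $(f_0(j),\ldots,f_k(j))$, $j=1,2,\ldots$, is uniformly distributed modulo $1$.
\medskip

{\bf Lemma 5.} {\it For every recursively enumerable $A\subset\mathbb Z$ there is an interpolable function $\chi:{\mathbb Z}^2\to\{0,1\}$ with the following property. If $a\notin A$, then $\chi(a,j)=0$ for all $j$. If $a\in A$, then $\chi(a,j)=1$ for infinitely many $j$.}
\medskip

{\bf Proof.} First we construct a dense sequence of rational points. Let $\gamma=\arccos(1/3)$. The number $\gamma/\pi$ is irrational, since $2\cos\gamma$ is not an algebraic integer. Put
$$
N=j^2+1, \qquad b_i=T_{N^{i+1}}(1/3)=\cos(N^{i+1}\gamma), \qquad \xi_i=\frac{b_i}{1-b_i^2}, \qquad i=0,\ldots,k.
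$$
Here $|b_i|<1$ for all $j\in\mathbb Z$. By Lemma 4, the $\xi_i$ belong to ${\cal Q}_2$ as functions of $(a,j)$. Weyl's theorem applies to the polynomials $f_i(j)=(j^2+1)^{i+1}\gamma/(2\pi)$, and the function $\cos t/\sin^2t$ maps $(0,\pi)$ continuously onto $\mathbb R$. Therefore every point of ${\mathbb R}^{k+1}$ is a limit of $(\xi_0,\ldots,\xi_k)$ along some sequence $j\to+\infty$.

We regard $\xi_0$ as a trial value of $2\pi$, and $\xi=(\xi_1,\ldots,\xi_k)$ as a trial solution of the equation in (\ref{DPRM}). Choose positive integers $C$, $D$ so large that the polynomial
$$
M=C\,(2+a^2+\xi_1^2+\ldots+\xi_k^2)^D
$$
satisfies, for all real $a$, $\xi$ and $\eta$ with $\max_i|\eta_i-\xi_i|\leqslant1$,
\begin{equation}\label{M}
1+\max_{1\leqslant i\leqslant k}|\xi_i|\leqslant M, \qquad \sum_{i=1}^k\Bigl|\frac{\partial P}{\partial x_i}(a,\eta)\Bigr|\leqslant M.
\end{equation}
Put
$$
\varepsilon=\frac1{10M^2}, \qquad t_0=\xi_0, \qquad t_i=\xi_0\xi_i\quad(1\leqslant i\leqslant k), \qquad E(t)=1-T_N\Bigl(1-\frac{t^2}{2N^2}\Bigr).
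$$
Define $\chi$ as the indicator function of the set of pairs $(a,j)$ for which
\begin{equation}\label{test}
6\leqslant\xi_0\leqslant7, \qquad N\geqslant30M^3, \qquad 4P(a,\xi)^2\leqslant1, \qquad 5E(t_i)\leqslant\varepsilon^2\quad(0\leqslant i\leqslant k).
\end{equation}
By Lemma 4, both sides of each inequality belong to ${\cal Q}_2$. So $\chi$ is a product of finitely many interpolable indicator functions.

The function $E$ approximates $1-\cos t$. Indeed, for real $t$ with $|t|\leqslant N$ put $t^*=2N\arcsin(t/(2N))$. Then $\cos(t^*/N)=1-t^2/(2N^2)$. Since $|\arcsin v-v|\leqslant|v|^3$ for $|v|\leqslant1$, we get
\begin{equation}\label{E}
E(t)=1-\cos t^*, \qquad |t^*-t|\leqslant\frac{|t|^3}{4N^2}.
\end{equation}

Suppose that $a\in A$, and let $P(a,x)=0$ with $x\in{\mathbb Z}^k$. Take a sequence $j\to+\infty$ along which $(\xi_0,\xi)\to(2\pi,x)$. Then $M$ and $\varepsilon$ tend to finite positive limits, $N\to\infty$ and $P(a,\xi)\to0$. Each $t_i$ tends to a point of $2\pi\mathbb Z$, so $E(t_i)\to0$ by (\ref{E}). Hence (\ref{test}) holds for all large $j$ in this sequence.

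Conversely, suppose that (\ref{test}) holds for a pair $(a,j)$. Then $|t_i|\leqslant7M\leqslant N$, and (\ref{E}) gives
$$
|t_i^*-t_i|\leqslant\frac{343M^3}{3600M^6}\leqslant\varepsilon.
$$
Let $d_i\in[0,\pi]$ be the distance from $t_i^*$ to $2\pi\mathbb Z$. We have
$$
\varepsilon^2/5\geqslant E(t_i)=2\sin^2(d_i/2)\geqslant2d_i^2/\pi^2\geqslant d_i^2/5.
$$
So every $t_i$ lies within $2\varepsilon$ of $2\pi\mathbb Z$. For $i=0$ this means that $|\xi_0-2\pi|\leqslant2\varepsilon$, as $6\leqslant\xi_0\leqslant7$. For $i\geqslant1$ there are integers $x_i$ with $|\xi_0\xi_i-2\pi x_i|\leqslant2\varepsilon$. Therefore
$$
2\pi|\xi_i-x_i|\leqslant2\varepsilon(|\xi_i|+1)\leqslant2\varepsilon M, \qquad |\xi_i-x_i|\leqslant\frac1{10M}.
$$
By (\ref{M}) and the mean value theorem, $|P(a,x)|\leqslant1/2+1/10<1$. Since $P(a,x)$ is an integer, it is zero, and $a\in A$. {\hfill $\Box$}
\medskip

The last lemma turns integer values into multiplicities.
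\medskip

{\bf Lemma 6.} {\it Let $\sigma,U\in\cal D$ be functions of one variable. Suppose that the zeros of $\sigma$ are simple, that $U$ takes integer values at them, and that $\sigma(z_0)\ne0$. Then
$$
g(z)=\exp\int_{z_0}^zU(t)\,\frac{\sigma'(t)}{\sigma(t)}\,dt
$$
is a differentially algebraic meromorphic function on $\mathbb C$. It has order $U(\lambda)$ at each zero $\lambda$ of $\sigma$, and no other zeros or poles.}
\medskip

{\bf Proof.} The integrand is holomorphic outside the zeros of $\sigma$. Near a zero $\lambda$ it equals $U(\lambda)/(t-\lambda)$ plus a holomorphic function. So the integral is well defined modulo $2\pi i\mathbb Z$, and near $\lambda$ the function $g$ is $(z-\lambda)^{U(\lambda)}$ times a nonvanishing holomorphic function. Since $g'=(U\sigma'/\sigma)\,g$, adjoining $g$ to the differential field generated by $U$ and $\sigma$ gives again a differential field of finite transcendence degree. {\hfill $\Box$}

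\section{Proof of Theorem 1}

Let $\Phi\in\cal D$ interpolate the function $\chi$ of Lemma 5. Consider the meromorphic function of three variables
$$
f(z,a,b)=\frac{\Phi(a+b\sin\pi z,\,z)}{\sin\pi z}.
$$
For $a\in\mathbb Z$ and any $b\in\mathbb C$, the numerator equals $\chi(a,j)$ at $z=j\in\mathbb Z$. So the poles of $f(\,\cdot\,,a,b)$ are simple and form the set
\begin{equation}\label{poles}
\{j\in{\mathbb Z}\mid\chi(a,j)=1\},
\end{equation}
which is empty if $a\notin A$ and infinite if $a\in A$. It remains to describe these functions by a Cauchy problem (\ref{Cauchy}). The parameter $b$ will be used to make the data polynomial in $a$.

First we construct the equation. By Lemma 1, $f$ is a quotient of two functions from $\cal D$. Hence the functions $f_k=\partial_z^kf$, $k\geqslant0$, are algebraically dependent over $\mathbb C$. Choose a relation $H(f_0,\ldots,f_m)=0$ with the least $m$, and then with the least degree in the last variable $y_m$. By minimality, $(\partial H/\partial y_m)(f_0,\ldots,f_m)\not\equiv0$. Differentiating the relation with respect to $z$, we see that $f_{m+1}$ lies in the field generated over $\mathbb Q$ by $f_0,\ldots,f_m$ and the coefficients of $H$. This finitely generated field is thus closed under $\partial_z$ and contains all the $f_k$.

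It follows that the $f_k$ are algebraically dependent over $\mathbb Q$. Choosing a relation over $\mathbb Q$ that is minimal in the same sense, we obtain $F\in{\mathbb Z}[y_0,\ldots,y_n]$ such that
$$
F(f_0,\ldots,f_n)\equiv0, \qquad \Sigma(z,a,b)=\frac{\partial F}{\partial y_n}(f_0,\ldots,f_n)\not\equiv0.
$$
Here $n\geqslant1$, because $A$ is nonempty and so $f$ is not constant.

Next we choose the initial point. The map
$$
(z,a,w)\mapsto\Bigl(z,\,a,\,\frac{w-a}{\sin\pi z}\Bigr)
$$
is a holomorphic bijection of the domain $({\mathbb C}\setminus{\mathbb Z})\times{\mathbb C}^2$ onto itself. The composition of $\Sigma$ with this map is holomorphic and not identically zero, so it does not vanish at all rational points. Hence there are $z_0\in{\mathbb Q}\setminus{\mathbb Z}$ and $w_0\in\mathbb Q$ such that
\begin{equation}\label{sep}
\Sigma(z_0,a,b(a))\not\equiv0, \qquad\mbox{where}\quad b(a)=\frac{w_0-a}{\sin\pi z_0}.
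\end{equation}
Put
$$
\varphi_a(x)=f(z_0+x,a,b(a))=\frac{\Phi\bigl(w_0+(w_0-a)\rho(x),\,z_0+x\bigr)}{\sin\pi(z_0+x)}, \qquad \rho(x)=\frac{\sin\pi(z_0+x)}{\sin\pi z_0}-1.
$$
The series $\rho$ has coefficients in $\mathbb K$ and no constant term. The Taylor coefficients of $\Phi$ at the point $(w_0,z_0)$, which does not depend on $a$, also lie in $\mathbb K$. Therefore
$$
\varphi_a=\sum_{k=0}^{\infty}\frac{p_k(a)}{k!}\,x^k, \qquad p_k\in{\mathbb K}[a], \quad \deg p_k\leqslant k.
$$

The series $\varphi_a$ solves (\ref{Cauchy}) with these $p_0,\ldots,p_n$. By (\ref{sep}),
$$
\frac{\partial F}{\partial y_n}\bigl(p_0(a),\ldots,p_n(a)\bigr)=\Sigma(z_0,a,b(a))
$$
is a nonzero polynomial in $a$, so the data are regular for all sufficiently large integers $a$. The radius of convergence of $\varphi_a$ is the distance from $z_0$ to the set (\ref{poles}). It is infinite exactly when $a\notin A$.

To obtain the last assertion of the theorem, take a set $A$ with an undecidable membership problem. Omitting finitely many values of $a$ does not make this problem decidable. {\hfill $\Box$}
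\medskip

{\bf Remark 1.} For such a set $A$, the finite radii of convergence of the series $\varphi_a$ have no computable upper bound in terms of $a$. Indeed, each value $\chi(a,j)$ is found from (\ref{test}) by rational arithmetic, so a bound would reduce membership in $A$ to a finite check. Moreover, since the poles (\ref{poles}) are simple, it is undecidable whether a primitive of $\varphi_a$ is single-valued. Since their number is zero or infinite, it is also undecidable whether $\varphi_a(1/x)$ is holomorphic in some punctured neighbourhood of the origin.

\section{Proofs of Theorems 2 and 3}

{\bf Proof of Theorem 2.} Apply Lemma 6 with $\sigma(z)=\sin\pi z$, $U(z)=-u(-z)$ and $z_0=1/2$. By Lemma 2, $U(m)=-1$ for integers $m\leqslant0$, and $U(m)=0$ for integers $m>0$. So $G$ has no zeros, and its poles are simple and lie exactly at $0,-1,-2,\ldots$. Hence $G/\Gamma$ is an entire function without zeros, that is, $G=\Gamma e^h$ with $h$ entire.

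To bound the order of the equation, put $\alpha=2^{-z}$ and $\beta=2^{z^2}$. Consider the field generated over ${\mathbb C}(z)$ by the eight functions
$$
e^{\pi iz},\quad \alpha,\quad \beta,\quad e^{\pi i\alpha},\quad e^{\pi i\alpha^2},\quad e^{\pi i(\alpha+\beta)},\quad e^{\pi i(\alpha+\beta)^2},\quad G.
$$
It contains $G'/G=-\pi u(-z)\cot\pi z$ and the logarithmic derivatives of the other generators, so it is closed under differentiation. Its transcendence degree over ${\mathbb C}(z)$ is at most $8$. Therefore $G,G',\ldots,G^{(8)}$ are algebraically dependent over ${\mathbb C}(z)$. {\hfill $\Box$}
\medskip

{\bf Remark 2.} Together with \cite[Th. 1.1]{LX}, this shows that the least order of an equation (\ref{ADE}) with a solution of the form $\Gamma e^h$, $h$ entire, lies between $3$ and $8$.
\medskip

{\bf Proof of Theorem 3.} Put $\tau=\pi i/\ell$ and $\Lambda={\mathbb Z}+\tau{\mathbb Z}$. We first interpolate the two coordinates of a point of $\Lambda$. Let $v(z)=\vartheta(2\ell z)/\vartheta(0)$. This function has period $\tau$. From (\ref{quasi}) and the equality $\vartheta'(0)=0$ we get
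$$
v(m+j\tau)=2^{m^2}, \qquad v'(m+j\tau)=2\ell m\,2^{m^2}, \qquad m,j\in\mathbb Z.
$$
Hence the functions
$$
\mu(z)=\frac{v'(z)\,\iota(v(z))}{2\ell}, \qquad \nu(z)=\frac{z-\mu(z)}{\tau}
$$
belong to $\cal D$ and satisfy $\mu(m+j\tau)=m$, $\nu(m+j\tau)=j$.

The function $\sigma(z)=\vartheta(2\ell z+\ell+\pi i)$ belongs to $\cal D$, and its zeros are simple and form the lattice $\Lambda$. Let $\Phi\in\cal D$ interpolate the function $\chi$ of Lemma 5, and put $U(z)=\Phi(\mu(z),\nu(z))$. Then $U(m+j\tau)=\chi(m,j)\in\{0,1\}$. By Lemma 6, there is a differentially algebraic entire function $g$ whose zeros are simple and form the set
$$
\{m+j\tau\mid\chi(m,j)=1\}.
$$
Since $\tau$ is purely imaginary, Lemma 5 shows that the set of their real parts is $A$. {\hfill $\Box$}

\end{document}
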